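\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\oM{\overline{\mathcal{M}}}
\def\CH{\mathsf{CH}}
\def\R{\mathcal{R}}
\def\ch{\mathrm{ch}}
\def\qed{{\hfill $\Diamond$}}

\begin{document}

\title{Torsion line bundles and the class $\lambda_g$ in the log Chow ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molcho, Pandharipande, and Schmitt proved that the top Chern class $\lambda_g$ of the Hodge bundle becomes a polynomial in boundary divisors after blowing up strata of the moduli space of stable curves. We give a short proof. The Riemann--Roch formula for $p$-torsion line bundles is summed over all such bundles and reduced modulo one large prime $p$. Double ramification cycles, Pixton's formula and its polynomiality theorem, Artin fans, and piecewise polynomials are not needed.
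\end{abstract}

\section{Introduction}

\subsection{The Hodge bundle}

We work over $\mathbb{C}$, and Chow groups have rational coefficients. Fix $g\geq 1$ and $n\geq 0$ with $2g-2+n>0$, and write
$$X=\oM_{g,n}$$
for the stack of stable curves. The spaces $H^0(C,\omega_C)$ form the Hodge bundle $\mathbb{E}$ on $X$, with Chern classes $\lambda_i=c_i(\mathbb{E})$. Two normal crossings divisors will appear: the full boundary $\partial\oM_{g,n}$, and the locus $\Delta_0$ of curves having a non-separating node.

\subsection{Log Chow}

Let $D\subset X$ be a normal crossings divisor. An \emph{iterated blow-up} $Y\to X$ is a composition of blow-ups whose centers are nonsingular closures of boundary strata. At each stage, the boundary is the reduced preimage of $D$. The colimit of the rings $\CH^\star(Y)$ is $\mathsf{logCH}^\star(X,D)$. The irreducible components of the boundaries of all such $Y$ generate a subalgebra $\mathsf{divlogCH}^\star(X,D)$.

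Our subject is the main theorem of Molcho, Pandharipande, and Schmitt on this ring \cite[Theorem 6]{MPS}. We state it with the refinements of \cite[Sections 5.6 and 6.5]{MPS}.

\begin{theorem}\label{main}
For both $D=\partial\oM_{g,n}$ and $D=\Delta_0$,
$$\lambda_g\in \mathsf{divlogCH}^\star(\oM_{g,n},D)\,.$$
More precisely, $\lambda_g$ is a polynomial in the boundary components of the iterated blow-up given by the second barycentric subdivision.
\end{theorem}

The paper \cite{MPS} also contains computer-assisted lower bounds, which show that blowing up $\oM_g$ is necessary for $g\geq 3$. Those bounds are independent of Theorem \ref{main} and are neither used nor reproved here.

\subsection{The self-intersection of $\Delta_0$}

Consider the gluing map
$$\xi: Z=\oM_{g-1,n+2}\to X\,,$$
and let $Z^m$ be the $m$-fold fiber product of $Z$ over $X$. The intersection product $(\xi_*[Z])^m$ is naturally the push-forward of a class on $Z^m$. It therefore splits into contributions $\langle W\rangle\in\CH^m(X)$ of the connected components $W\subset Z^m$.

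\begin{theorem}\label{span}
The class $\lambda_g\in \CH^g(X)$ is a $\mathbb{Q}$-linear combination of the classes $\langle W\rangle$, where $W$ runs over the connected components of $Z^g$.
\end{theorem}

In Section \ref{nodes}, we show that each $\langle W\rangle$ becomes a polynomial in boundary divisors after blowing up. Theorem \ref{span}, proven in Sections \ref{torsion} and \ref{modp}, then implies Theorem \ref{main}. Beyond standard intersection theory, we use only the moduli space of torsion line bundles and Chiodo's Grothendieck--Riemann--Roch formula on it \cite{C}.

\subsection{Earlier work}

The earlier arguments known to us pass through Pixton's formula and have three parts.
\begin{enumerate}
\item[(i)] The double ramification cycle is compared with a Chern class on the space of $r$th roots. Janda, Pandharipande, Pixton, and Zvonkine \cite{JPPZ} use virtual localization. A shorter route, for the logarithmic cycle, was found by Chiodo and Holmes \cite{CH} using the Thom--Porteous formula.
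\item[(ii)] Chiodo's formula is exponentiated to a sum over weighted stable graphs. Ehrhart theory and a divisibility argument show that the sum is polynomial in $r$ \cite[Appendix]{JPPZ}. The constant term is Pixton's formula.
\item[(iii)] The terms of the formula are expressed in divisors. This is done either by an induction on explicit blow-ups \cite[Section 5.2]{MPS} or through the theory of piecewise polynomials \cite{HS,MPS,MR}.
\end{enumerate}

Here, (i) reduces to the fact that a nontrivial torsion line bundle has no sections. In (ii), we never construct a constant term, since membership in a subspace can be tested modulo a prime. The graph sum and its polynomiality drop out, leaving an elementary lemma about linear forms over $\mathbb{F}_p$. Part (iii) is replaced by the fact that a finite \'etale cover of a connected base has constant degree.

Several ideas are borrowed. The use of roots, and the degree count that singles out the second Bernoulli polynomial, come from \cite{JPPZ}. Lemma \ref{top} is the case of the trivial line bundle in the second main theorem of \cite{CH}, which is the closest earlier work; we prove it directly. Ekedahl and van der Geer \cite{EG} had already used line bundles of order $p$ to study $\lambda_g$ on $\mathcal{A}_g$. Lemma \ref{average} adapts the divisibility argument with roots of unity in Pixton's appendix to \cite{JPPZ}. The second barycentric subdivision plays the same role in \cite[Section 5.6]{MPS} as it does here.

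\section{Boundary classes}\label{nodes}

\subsection{Definitions}

Let $S$ be a nonsingular Deligne--Mumford stack with diagonal $\Delta:S\to S\times\cdots\times S$. Given finite maps $T_i\to S$ and classes $\alpha_i\in\CH_\star(T_i)$, the \emph{refined product} is
$$\alpha_1*\cdots*\alpha_m=\Delta^!(\alpha_1\times\cdots\times\alpha_m)\in\CH_\star(T_1\times_S\cdots\times_S T_m)\,.$$
We will use its standard properties; see \cite[Chapters 6 and 8]{F} and, for stacks, \cite{V}.
\begin{enumerate}
\item[(a)] It commutes with push-forward along finite maps $T_i'\to T_i$. In particular, its image in $\CH^\star(S)$ is the product of the images of the $\alpha_i$.
\item[(b)] It commutes with pull-back along finite \'etale maps $T_i'\to T_i$, and with multiplication by locally constant functions on the $T_i$.
\item[(c)] For a morphism $f:S'\to S$ of nonsingular stacks, the refined pull-back $f^!$ commutes with refined products and with finite push-forward. If $f$ is flat, then $f^!$ is the flat pull-back.
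\end{enumerate}

The stack $Z$ parameterizes stable curves with a non-separating node and a chosen branch at that node. The map $\xi$ is finite and unramified. \'Etale locally on $X$, the stack $Z$ is the disjoint union of the branches of $\Delta_0$, each taken twice. Let $\psi$ and $\psi'$ be the cotangent line classes at the chosen branch of the node and at the other branch, and set
$$\gamma_k=\sum_{i+j=k-1}(-\psi)^i(\psi')^j\in\CH^{k-1}(Z)\,,\qquad k\geq 1\,.$$

Let $\mathbf{k}=(k_1,\ldots,k_m)$ be a vector of positive integers with sum $|\mathbf{k}|$. For each of the finitely many connected components $W\subset Z^m$, define
$$\langle W,\mathbf{k}\rangle\in\CH^{|\mathbf{k}|}(X)$$
by restricting $\gamma_{k_1}*\cdots*\gamma_{k_m}$ to $W$ and pushing forward to $X$. Since $\gamma_1=[Z]$, the class of the introduction is
$$\langle W\rangle=\langle W,(1,\ldots,1)\rangle\,.$$
For $m=0$, we set $Z^0=X$ and $\langle X,\emptyset\rangle=1$.

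\subsection{Barycentric subdivision}

Let $D$ be $\partial\oM_{g,n}$ or $\Delta_0$. The second barycentric subdivision gives an iterated blow-up $f:Y\to X$ with the following property:
\begin{enumerate}
\item[$(\dagger)$] The boundary components $D_1,\ldots,D_\ell$ of $Y$ are nonsingular, and every nonempty intersection of them is connected.
\end{enumerate}

We recall this standard construction. Blow up the strict transforms of all closed boundary strata, in order of increasing dimension. The local model is the barycentric subdivision of an orthant. In that model, the coordinate subspaces of a given dimension have nonsingular and disjoint strict transforms when their turn comes. Hence all centers are nonsingular, and the new boundary has one nonsingular component $D_S$ for each closed boundary stratum $S$ of the old pair.

Now repeat the construction. This time, every closed stratum is locally a single coordinate subspace. By the local model, $D_{S_1}\cap\cdots\cap D_{S_k}$ is empty unless the $S_j$ form a chain. In that case, the intersection maps properly onto the smallest $S_j$ with connected fibers, so it is connected.

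\subsection{Products of divisors}

\begin{proposition}\label{div}
For every connected component $W\subset Z^m$, the class $f^*\langle W\rangle$ is a linear combination of products $[D_{i_1}]\cdots[D_{i_m}]\in\CH^m(Y)$.
\end{proposition}

\noindent\emph{Proof.} \'Etale locally on $Y$, the stack $Z\times_XY$ is a disjoint union of Cartier divisors of $Y$ supported on the boundary. The $D_i$ are nonsingular, so the reduced union of the components dominating a given $D_i$ is locally a disjoint union of copies of $D_i$. Thus
$$f^![Z]=[Z\times_XY]=\sum_a\mu_a[Z_a]\,,$$
where the $\mu_a$ are positive integers and each $Z_a$ is a finite \'etale cover of a boundary component $D_{i(a)}$.

By (a) and (c), the class $f^*\langle W\rangle$ is obtained from
$$\sum_{a_1,\ldots,a_m}\mu_{a_1}\cdots\mu_{a_m}\,[Z_{a_1}]*\cdots*[Z_{a_m}]$$
by taking the part over $W$ and pushing forward to $Y$. By (b), the class $[Z_{a_1}]*\cdots*[Z_{a_m}]$ is the pull-back of $[D_{i(a_1)}]*\cdots*[D_{i(a_m)}]$ along the finite \'etale map
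$$Z_{a_1}\times_Y\cdots\times_YZ_{a_m}\longrightarrow D_{i(a_1)}\cap\cdots\cap D_{i(a_m)}\,.$$
Repeated indices are allowed here. The part of the source over $W$ is open and closed, so it is also finite \'etale over the target. By $(\dagger)$, its degree is a constant $d\geq 0$. The push-forward of this part of the class is therefore $d\,[D_{i(a_1)}]\cdots[D_{i(a_m)}]$. \qed

\section{Torsion line bundles}\label{torsion}

\subsection{The moduli space}

Let $p$ be a prime. A \emph{$p$-stable curve} is a stable curve with a balanced $\mu_p$-orbifold structure at each node. Let $\R$ be the stack of $p$-stable curves $C$ of genus $g$ with $n$ markings, equipped with a line bundle $L$ and an isomorphism $L^{\otimes p}\cong\mathcal{O}_C$. By \cite[Sections 2.1 and 2.2]{C}, $\R$ is a nonsingular proper Deligne--Mumford stack, and the forgetful map factors as
$$\epsilon:\R\longrightarrow\mathcal{J}\longrightarrow X(p)\longrightarrow X\,.$$
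\begin{enumerate}
\item[$\bullet$] The stack $X(p)$ of $p$-stable curves is proper and flat of degree $1$ over $X$, with the same coarse space. It is ramified to order $p$ along each boundary branch.
\item[$\bullet$] The map $\mathcal{J}\to X(p)$ is finite \'etale, with fibers $\mathrm{Pic}(C)[p]\cong\mathbb{F}_p^{2g}$.
\item[$\bullet$] The map $\R\to\mathcal{J}$ is a $\mu_p$-gerbe, so it has degree $1/p$.
\end{enumerate}

We also write $\epsilon$ for base changes of this map. Let $T\to X$ be finite with $T$ connected, and let $u$ be a locally constant $\mathbb{Q}$-valued function on $T\times_X\R$. Splitting the \'etale cover according to the value of $u$ gives
\begin{equation}\label{trace}
p\,\epsilon_*(u\cdot\epsilon^*\alpha)=\Big(\sum_{L\in\mathrm{Pic}(C)[p]}u(L)\Big)\,\alpha\,,\qquad\alpha\in\CH_\star(T)\,.
\end{equation}
The sum may be computed over any geometric point of $T$.

\subsection{Chiodo's formula}

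Fix a node of $C$ and a branch at the node. The stabilizer acts on the fiber of $L$ by a power
$$w(L)\in\{0,\ldots,p-1\}$$
of its character on the cotangent line of the branch. The number $w$ is locally constant in families. Modulo $p$, it is a linear form on $\mathrm{Pic}(C)[p]$. At a separating node, $w=0$: the degree of $L$ on either side is zero, and is also congruent to $\pm w/p$ modulo $\mathbb{Z}$.

Let $N\to X$ be the stack of stable curves with a chosen node, of any type, and a chosen branch. It contains $Z$ as an open and closed substack, and $\gamma_k$ is defined on $N$ by the same formula. Write $j:N\times_X\R\to\R$ for the projection, $\pi$ for the universal curve over $\R$, and $\mathcal{L}$ for the universal line bundle. For roots of the trivial bundle and $k\geq1$, Chiodo's formula \cite[Theorem 1.1.1]{C} states\footnote{In \cite{C}, the nodal locus has its reduced structure and the last term carries a factor $p$. Here that factor is the multiplicity of $N\times_X\R$, so it is included in the flat pull-back $\epsilon^*\gamma_k$.}
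\begin{equation}\label{chiodo}
(k+1)!\,\ch_k(R\pi_*\mathcal{L})=B_{k+1}(0)\,\epsilon^*\Big(\kappa_k-\sum_{i=1}^n\psi_i^k\Big)+\frac12\,j_*\Big(B_{k+1}(w/p)\,\epsilon^*\gamma_k\Big)\,,
\end{equation}
where $B_{k+1}(x)$ is the Bernoulli polynomial. Replacing $w$ by $0$ on the right gives the pull-back of Mumford's formula \cite{M} for $(k+1)!\,\ch_k(\mathcal{O}-\mathbb{E}^\vee)$.

In the difference of the two formulas, only the non-separating nodes remain. Let $\widetilde\xi:Z\times_X\R\to\R$ be the projection, and put
$$b_k(x)=\frac{B_{k+1}(x)-B_{k+1}(0)}{2k(k+1)}\,,\qquad
\beta_k=\widetilde\xi_*\big(b_k(w/p)\,\epsilon^*\gamma_k\big)\in\CH^k(\R)\,.$$
The $K$-theory class $\mathsf{F}=-(R\pi_*\mathcal{L})^\vee$ has total Chern class $\exp\big(\sum_{k\geq1}(k-1)!\,\ch_k(R\pi_*\mathcal{L})\big)$. Hence
\begin{equation}\label{chern}
c(\mathsf{F})=\epsilon^*c(\mathbb{E})\cdot\exp(\beta_1+\beta_2+\cdots)\,.
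\end{equation}
The polynomials $b_k\in\mathbb{Q}[x]$ do not depend on $p$, and they satisfy
$$\deg b_k=k+1\,,\qquad b_k(0)=0\,,\qquad b_1(x)=\frac{x^2-x}{4}\,.$$

\subsection{The top Chern class}

\begin{lemma}\label{top}
We have $p\,\epsilon_*c_g(\mathsf{F})=\lambda_g$.
\end{lemma}

\noindent\emph{Proof.} The locus $\R_0\subset\R$ where $L$ is trivial is the preimage of the zero section of $\mathcal{J}$, so it is open and closed. On $\R_0$ we have $w=0$, and \eqref{chern} gives $c_g(\mathsf{F})=\epsilon^*\lambda_g$.

Off $\R_0$, the bundle $L$ has no nonzero section $s$. Indeed, $s^p$ would be a nonzero constant, so $s$ would trivialize $L$. There $\mathsf{F}$ is the class of the vector bundle $(R^1\pi_*\mathcal{L})^\vee$. Its rank is $g-1$, by Riemann--Roch on the dense locus of nonsingular curves. Thus $c_g(\mathsf{F})=0$ off $\R_0$.

Now apply \eqref{trace} with $T=X$ and $u$ the indicator function of $\R_0$. \qed

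\section{Reduction modulo $p$}\label{modp}

\subsection{Averages}

\begin{lemma}\label{average}
Let $p$ be an odd prime, and let $w_1,\ldots,w_d$ be linear forms, not necessarily distinct, on a finite $\mathbb{F}_p$-vector space $V$. Regard their values as integers in $\{0,\ldots,p-1\}$. If $d<p-1$, then
$$a=\frac1{|V|}\sum_{v\in V}w_1(v)\cdots w_d(v)$$
is an integer.
\end{lemma}

\noindent\emph{Proof.} Let $\zeta=e^{2\pi i/p}$. Fourier inversion on $\mathbb{Z}/p$ gives
$$w=\frac{p-1}{2}+\sum_{t=1}^{p-1}\frac{\zeta^{tw}}{\zeta^{-t}-1}\,,\qquad 0\leq w\leq p-1\,.$$
Each $\zeta^{-t}-1$ divides $1-\zeta$ in $\mathbb{Z}[\zeta]$. Therefore $(1-\zeta)^dw_1\cdots w_d$ is a $\mathbb{Z}[\zeta]$-linear combination of characters of $V$. A character has average $0$ or $1$, so $(1-\zeta)^da\in\mathbb{Z}[\zeta]$. Taking the norm to $\mathbb{Q}$ gives $p^da^{p-1}\in\mathbb{Z}$. Since $d<p-1$, the rational number $a$ has denominator $1$. \qed

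\subsection{The congruence}

Let $W\subset Z^m$ be a connected component. A geometric point of $W$ gives a $p$-stable curve $C$ with $m$ chosen branches at nodes, and hence linear forms $w_1,\ldots,w_m$ on $\mathrm{Pic}(C)[p]$. All sums over $L$ below run over this group. For $m=g$ and $p>2g+1$, the number
$$a_W(p)=\frac{1}{p^{2g}}\sum_L w_1(L)^2\cdots w_g(L)^2$$
is an integer by Lemma \ref{average}. Two rational numbers are called congruent modulo $p$ if their difference lies in $p\mathbb{Z}_{(p)}$.

\begin{proposition}\label{cong}
Let $\phi:\CH^g(X)\to\mathbb{Q}$ be a linear map. For every sufficiently large prime $p$,
$$\phi(\lambda_g)\equiv\frac{1}{4^g\,g!}\sum_{W\subset Z^g}a_W(p)\,\phi\big(\langle W\rangle\big)\pmod p\,.$$
\end{proposition}

\noindent\emph{Proof.} By (a)--(c), the product $\beta_{k_1}\cdots\beta_{k_m}$ is the push-forward to $\R$ of
$$\prod_{i=1}^m b_{k_i}(w_i/p)\cdot\epsilon^*(\gamma_{k_1}*\cdots*\gamma_{k_m})\in\CH_\star(Z^m\times_X\R)\,.$$
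We push it to $X$ by way of $Z^m$, applying \eqref{trace} on each component. Lemma \ref{top} and the expansion of \eqref{chern} then give
\begin{equation}\label{expand}
\phi(\lambda_g)=\sum_{m=0}^g\ \sum_{\substack{\mathbf{k}=(k_1,\ldots,k_m)\\ |\mathbf{k}|\leq g}}\ \sum_{W\subset Z^m}
\frac{\phi\big(\lambda_{g-|\mathbf{k}|}\langle W,\mathbf{k}\rangle\big)}{m!}\ \sum_L\prod_{i=1}^m b_{k_i}\Big(\frac{w_i(L)}{p}\Big)\,.
\end{equation}

The numbers $\phi(\lambda_{g-|\mathbf{k}|}\langle W,\mathbf{k}\rangle)/m!$, together with the coefficients of $b_1,\ldots,b_g$, form a finite list of rational numbers which is independent of $p$. Let $p>2g+1$ be a prime dividing none of their denominators.

Expand the last product in \eqref{expand} into monomials $p^{-d}w_1^{d_1}\cdots w_m^{d_m}$, where $d=\sum_i d_i$. Since $d_i\leq k_i+1$ and $k_i\geq1$,
$$d\ \leq\ |\mathbf{k}|+m\ \leq\ 2|\mathbf{k}|\ \leq\ 2g\ <\ p-1\,.$$
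By Lemma \ref{average}, the sum of such a monomial over the $p^{2g}$ bundles $L$ lies in $p^{2g-d}\,\mathbb{Z}$. Only the monomials with $d=2g$ can survive modulo $p$. The equality $d=2g$ forces $m=g$, every $k_i=1$, and every $d_i=2$. The leading coefficient of $b_1$ is $1/4$, so these terms give the stated sum. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{span}}

Suppose $\lambda_g$ is not in the span of the classes $\langle W\rangle$ for $W\subset Z^g$. Choose a linear map $\phi$ which vanishes on these classes and has $\phi(\lambda_g)=1$. For a large prime $p$, Proposition \ref{cong} gives $1\equiv0\pmod p$, a contradiction. This proves Theorem \ref{span}.

By Proposition \ref{div}, the class $f^*\lambda_g$ is then a homogeneous polynomial of degree $g$ in $[D_1],\ldots,[D_\ell]$. This proves Theorem \ref{main}. \qed

\section{Explicit formulas}

The proofs above do not depend on this section, which explains how coefficients can be recovered.

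\subsection{Relation to Pixton's formula}

A component $W\subset Z^g$ is the product of moduli spaces $\oM_\Gamma$ attached to the stable graph $\Gamma$ whose edges are the chosen nodes. No edge of $\Gamma$ is separating. If the edge $e=(h,h')$ is chosen $m_e$ times, the excess intersection formula gives
$$\langle W\rangle=\xi_{\Gamma*}\prod_{e}(-\psi_h-\psi_{h'})^{m_e-1}\,,$$
where $\xi_\Gamma$ is the gluing map. Thus Theorem \ref{span} also places $\lambda_g$ in the logarithmic tautological ring $\mathsf{R}^\star(\oM_{g,n},\Delta_0)$ of \cite{MPS}.

Suppose there are rational numbers $a_W$ with $a_W(p)\equiv a_W \pmod p$ for all large $p$. A rational number congruent to $0$ modulo all large primes is zero, so Proposition \ref{cong} gives
\begin{equation}\label{explicit}
\lambda_g=\frac1{4^g\,g!}\sum_{W\subset Z^g}a_W\,\langle W\rangle\,.
\end{equation}
Pixton's polynomiality theorem \cite[Appendix]{JPPZ} supplies such numbers. Indeed, $a_W(p)$ is the average of a monomial over the weightings modulo $p$ of $\Gamma$. By that theorem, it is a polynomial in $p$ for large $p$, and we may take $a_W$ to be the constant term. Then \eqref{explicit} is a form of Pixton's formula for $\lambda_g$, and the proof of Proposition \ref{div} converts it into an explicit polynomial in divisors.

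\subsection{Examples}

In low genus, the classical congruence $\frac1p\sum_{w=0}^{p-1}w^k\equiv B_k(0) \pmod p$, valid for large $p$, is enough to find the $a_W$.

\paragraph{Genus 1.} For $X=\oM_{1,1}$, the only component is $W=Z$, with $a_W=1/6$. Hence
$$\lambda_1=\frac1{24}\,\xi_*1\,.$$

\paragraph{Genus 2.} For $X=\oM_2$, the stack $Z^2$ has three components. Two are copies of $Z$, on which the chosen nodes coincide and the chosen branches are equal or opposite. Each has $\langle W\rangle=-\xi_*(\psi+\psi')$ and $a_W=-1/30$. The third is $\oM_{0,4}$, attached to the graph $\Gamma$ with two loops, and has $a_W=1/36$. Hence
$$\lambda_2=\frac1{240}\,\xi_*\psi+\frac1{1152}\,\xi_{\Gamma*}1\,.$$
Both results agree with the formulas in \cite[Section 6.4]{MPS}.

\end{document}
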